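\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exem}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Two-point homogeneous Hilbert manifolds]{Two-point homogeneous Hilbert manifolds\\ which are not symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the theorem of Wang and Tits fails in infinite dimension: there are complete two-point homogeneous Riemannian Hilbert manifolds which are not locally symmetric. In fact, the universal cover of any closed quarter-pinched negatively curved manifold embeds totally geodesically in a two-point homogeneous one. The ambient manifold has dimension $2^{\aleph_0}$, and we prove that this is optimal. We also obtain separable examples whose isometry group has a dense orbit in the unit tangent bundle.
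\end{abstract}
\maketitle

\section{Introduction}

\subsection{Two-point homogeneous spaces}
In the nineteenth century, H. von Helmholtz and S. Lie asked which geometries allow rigid bodies to move freely. The simplest such body is a pair of points. A metric space is \emph{two-point homogeneous} if its isometry group is transitive on ordered pairs of points at any given distance. In the fifties, H.-C. Wang \cite{Wang} and J. Tits \cite{Tits} classified the connected locally compact spaces with this property. In particular, a two-point homogeneous Riemannian manifold of finite dimension is a Euclidean space or a symmetric space of rank one. Later, Z.I. Szab\'o \cite{Szabo} found a short topological proof of the symmetry which avoids the classification.

Without local compactness, there are rigidity theorems under much stronger assumptions of homogeneity, from G. Birkhoff \cite{Birkhoff} to N. Lebedeva and A. Petrunin \cite{LP}. There are also new examples, such as the Urysohn space and the universal real trees, but these are far from being smooth. Among Riemannian Hilbert manifolds, the classical examples are the Hilbert spaces, their spheres, and the projective and hyperbolic spaces over the real, complex and quaternionic numbers. All of them are symmetric. The problem is to know whether the theorem of Wang and Tits extends to this setting. As far as we know it has remained open, and we answer it in the negative.

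For us, a \emph{Riemannian manifold} is a connected $C^\infty$ manifold modeled on a real Hilbert space, with a $C^\infty$ metric which induces the topology of each tangent space, as in \cite{Lang}. Its \emph{dimension} is the Hilbert dimension of the model, and its isometries are smooth. It is \emph{locally symmetric} if $\nabla R=0$, and it is a \emph{Hadamard manifold} if it is complete, simply connected and nonpositively curved.

\begin{theorem}\label{main}
For any $\varepsilon>0$, there are $2^{\aleph_0}$ pairwise non-homothetic Hadamard manifolds of dimension $2^{\aleph_0}$, with sectional curvature in $[-1-\varepsilon,-1]$, which are two-point homogeneous and are not locally symmetric.
\end{theorem}

\subsection{Totally geodesic embeddings}
Theorem \ref{main} is a consequence of the following embedding theorem. It shows that two-point homogeneity says very little about the curvature in infinite dimension.

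\begin{theorem}\label{embedding}
Let $1\leq b^2<9/2$. Let $M_0$ be a Hadamard manifold of finite dimension at least $2$, with sectional curvature in $[-b^2,-1]$, such that $\nabla^kR$ is bounded for each $k$. Then there are closed totally geodesic embeddings
\[M_0\subset M\subset\widehat M\]
of Hadamard manifolds with sectional curvature in $[-b^2,-1]$ which have the following properties:
\begin{enumerate}[(i)]
\item the manifold $M$ is separable of infinite dimension, it contains a dense increasing union of complete totally geodesic submanifolds of finite dimension, and a countable group of isometries of $M$ has a dense orbit in the unit tangent bundle,
\item the manifold $\widehat M$ has dimension $2^{\aleph_0}$ and is two-point homogeneous.
\end{enumerate}
\end{theorem}

\begin{exem}
One can take for $M_0$ the universal cover of any closed manifold with curvature in $[-4,-1]$. For instance, the Cayley hyperbolic plane lies in a two-point homogeneous manifold of infinite dimension.
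\end{exem}

A manifold is called \emph{Osserman} if the spectrum of the Jacobi operator $R(\cdot,v)v$ is the same for all unit tangent vectors $v$. Osserman's conjecture asserts that such manifolds are locally symmetric in finite dimension (see \cite{Nik}, where it is proved in dimension $n\neq8,16$).

\begin{coro}\label{osserman}
There are separable Osserman Hadamard manifolds which are not locally symmetric.
\end{coro}

\subsection{Separable manifolds}
The manifold $M$ is only approximately two-point homogeneous and $\widehat M$ is not separable. If $M_0$ is not symmetric, neither defect can be removed from Theorem \ref{embedding}.

\begin{theorem}\label{small}
Let $M$ be a two-point homogeneous Riemannian manifold of dimension less than $2^{\aleph_0}$. Then any totally geodesic submanifold of finite dimension is flat or locally symmetric of rank one.
\end{theorem}

\begin{coro}\label{classification}
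Let $M$ be a separable two-point homogeneous Hadamard manifold of infinite dimension with sectional curvature at most $-1$. If $M$ contains a dense increasing union of complete totally geodesic submanifolds of finite dimension, then it is homothetic to the real, complex or quaternionic hyperbolic space.
\end{coro}

One case is left undecided by these results. Theorem \ref{small} shows that it is out of reach of our construction.

\begin{question}
Is every separable two-point homogeneous Riemannian manifold symmetric, without any assumption on its totally geodesic submanifolds?
\end{question}

\subsection{Comments}
The idea of the proof is to glue infinitely many copies of $M_0$ along geodesics, so that more and more geodesics become equivalent. This is modeled on the embedding theorem of Higman, Neumann and Neumann for groups \cite{HNN}. The passage from a separable approximate example to an exact one by an ultrapower is classical for Mazur's rotation problem in Banach spaces (see the survey \cite{CFR}).

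Two manifolds are glued by synchronizing their horospheres. This product is not new. Versions of it were used by N. Brady and B. Farb \cite{BF} and by T. Foertsch and V. Schroeder \cite{FS1,FS2}, and it is proved in \cite{BP} that it preserves the class of complete CAT($-1$) spaces. Two further ingredients are needed here. First, a smooth limit requires bounds on all derivatives of the curvature which survive infinitely many products. We show that suitable bounds are preserved with no loss at all (Proposition \ref{stable}). Second, successive products need not commute, so that isometries have no reason to extend. We perform the products in an order which is invariant under a free group (Proposition \ref{step}).

\section{Pinched Hadamard manifolds}

\subsection{Definitions}
In this section and the next one, all manifolds have finite dimension, but no constant depends on the dimension. We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$. Thus $R(u,w,u,w)$, also written $R(u\wedge w,u\wedge w)$, is the opposite of the sectional curvature if $u,w$ are orthonormal. In $\nabla T$, the direction of differentiation is the first argument, and $\nabla^k_vT$ means $(\nabla^kT)(v,\dots,v;\cdot)$.

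We denote by $\|T\|$ the supremum of a tensor field $T$ on unit vectors. We write $S*T$ for a universal linear combination of tensors obtained by contracting \emph{one} argument of $S$ with one argument of $T$. Such a \emph{composition} satisfies $\|S*T\|\leq c\|S\|\,\|T\|$ in any dimension. The Ricci identity says that exchanging the first two arguments of $\nabla^2T$ adds a term $R*T$.

We fix once and for all a number $b$ with $1\leq b<3/\sqrt2$.

\begin{defi}
Let $(C_k)_{k\geq1}$ be a sequence of positive numbers. The class $\cC=\cC(C_1,C_2,\dots)$ consists of the Hadamard manifolds of finite positive dimension, with sectional curvature in $[-b^2,-1]$, such that
\begin{equation}\label{class}
|(\nabla^k_vR)(u,w,u,w)|\leq C_k|v|^k|u\wedge w|^2
\end{equation}
for all $k\geq1$ and all tangent vectors $u,v,w$ at a same point. It contains the real line.
\end{defi}

\begin{lemm}\label{normal}
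Let $M\in\cC$.
\begin{enumerate}
\item The norm $\|\nabla^kR\|$ is bounded in terms of $b,k,C_1,\dots,C_k$.
\item Identify $M$ with the Euclidean space $T_oM$ by $\exp_o$. Then $g_x(u,u)\geq|u|^2$ and $g_{sx}(x,x)=|x|^2$ for $s\in\R$. For $|x|\leq r$, the norm of $D^kg_x$ is bounded in terms of $k$, $r$ and $\cC$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Since $\nabla^k_vR$ has the symmetries of a curvature tensor, polarization bounds the symmetrization of $\nabla^kR$ in its first $k$ arguments. This symmetrization differs from $\nabla^kR$ by terms $\nabla^iR*\nabla^jR$ with $i+j=k-2$, and we conclude by induction.

(2) The first two assertions are Rauch's theorem and the definition of $\exp_o$. Let $F(s,x)=\exp_o(sx)$ and $V=\partial_sF$. For a word $I=(u_1,\dots,u_m)$ of unit vectors of $T_oM$, set $J_I=\nabla_{u_1}\cdots\nabla_{u_{m-1}}\partial_{u_m}F$. By differentiating the Jacobi equation, one sees that $J_I''+R(J_I,V)V$ is a sum of compositions of derivatives of $R$, evaluated on $V$ and on fields $J_K,J_K'$ with $K$ shorter than $I$. Moreover $J_I(0)=0$ and $|J_I'(0)|\leq1$. Gronwall's lemma and an induction bound all these fields for $0\leq s\leq1$ and $|x|\leq r$. Finally, the values of $D^kg_x$ on unit vectors are sums of terms $\langle J_I(1),J_K(1)\rangle$.
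\end{proof}

Until the end of Section \ref{products}, when $k\geq1$ is given, the letter $L$ stands for a constant which depends only on $b$, $k$ and $C_1,\dots,C_{k-1}$. It may change from line to line. The point is that \emph{it does not depend on $C_k$}.

\subsection{Busemann functions}
A \emph{line} in a metric space is a distance-preserving map $\gamma$ defined on $\R$. Its \emph{Busemann function} is
\[\beta(x)=\lim_{s\to+\infty}\big(d(x,\gamma(-s))-s\big).\]
With this convention, $\beta(\gamma(t))=t$.

\begin{lemm}\label{busemann}
Let $\beta$ be a Busemann function on $M\in\cC$. Then $\beta$ is smooth and $N=\nabla\beta$ has length $1$. The Hessian $U=\nabla^2\beta$ satisfies $UN=0$, and $1\leq U\leq b$ on $N^\perp$. For any $k\geq1$, one has $\|\nabla^jU\|\leq L$ for $j\leq k-1$, and
\begin{equation}\label{sharp}
|(\nabla_p^kU)(w,w)|\leq\Big(\frac{C_k}{k+2}|p^\perp|^k+L\Big)|w|^2
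\end{equation}
for $|p|\leq1$ and $w\perp N$, where $p^\perp$ is the projection of $p$ on $N^\perp$.
\end{lemm}

\begin{proof}
Consider first any smooth function $f$ with $|\nabla f|=1$ on an open set. Set $N=\nabla f$, $U=\nabla^2f$ and $T_j=\nabla^jf$. Fix $k\geq1$ and say that a tensor has \emph{lower order} if it is a sum of iterated compositions of $\nabla^iR$ with $i\leq k-1$ and $T_j$ with $1\leq j\leq k+1$.

A permutation of the arguments changes $T_{k+2}$ by terms $\nabla^iR*T_j$ with $i+j=k$ and $j\geq1$, which have lower order. Differentiating $|\nabla f|^2=1$ exactly $k+1$ times shows that $T_{k+2}(\cdot,\dots,\cdot,N)$ has lower order. Hence:
\begin{equation}\label{vertical}
\text{the contraction of $N$ with any argument of $T_{k+2}$ has lower order.}
\end{equation}
Now differentiate the Riccati equation
\[T_3(N,Y,Z)+\langle UY,UZ\rangle=R(Y,N,Z,N)\]
in the directions $X_1,\dots,X_k$. Up to lower order, the left side becomes the sum of $T_{k+3}(X_1,\dots,X_k,N,Y,Z)$ and of the $k+2$ terms obtained from $T_{k+2}(X_1,\dots,X_k,Y,Z)$ by applying $U$ to one argument. Moving $N$ to the first place adds terms $\nabla^iR*T_j$ with $i+j=k+1$ and $j\geq2$, which have lower order too. We recognize a Lie derivative:
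\begin{equation}\label{transport}
(\mathcal L_NT_{k+2})(X_1,\dots,X_k,Y,Z)=(\nabla^kR)(X_1,\dots,X_k;Y,N,Z,N)+\text{lower order}.
\end{equation}
Let $\phi_s$ be the flow of $N$ and assume that $U\geq1$ on $N^\perp$. For $w\perp N$, the vector $w(s)=d\phi_{-s}(w)$ is orthogonal to $N$ and $|w(s)|\leq e^{-s}|w|$ for $s\geq0$. For $w_1,\dots,w_{k+2}\perp N$,
\begin{equation}\label{integral}
T_{k+2}(w_1,\dots)=T_{k+2}(w_1(\tau),\dots)+\int_0^\tau(\mathcal L_NT_{k+2})(w_1(s),\dots)\,ds.
\end{equation}

Take $f=d(\cdot,q)$ on the region $f\geq1$. By Hessian comparison, $1\leq U\leq b\coth(bf)$ on $N^\perp$. By Lemma \ref{normal}, each $T_j$ is bounded on the sphere $f=1$, independently of $q$. Choosing $\tau=f-1$ in \eqref{integral} and using \eqref{vertical} and \eqref{transport}, we see by induction that each $T_j$ is bounded on $f\geq1$, independently of $q$. So the limit which defines $\beta$ holds in $C^\infty$ on compact sets. Therefore $\beta$ is smooth, $|\nabla\beta|=1$, each $\nabla^j\beta$ with $j\geq1$ is bounded, and $1\leq\nabla^2\beta\leq b$ on $N^\perp$.

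Now take $f=\beta$ and let $\tau\to\infty$ in \eqref{integral}. The first term on the right tends to $0$. The same induction bounds $\nabla^jU=T_{j+2}$ in terms of $b,j,C_1,\dots,C_j$ only. In particular, terms of lower order are bounded by $L$. By \eqref{vertical}, we may replace $p$ by $p^\perp$ in \eqref{sharp}. Then \eqref{class} and \eqref{transport} bound the integrand of \eqref{integral} by $(C_k|p^\perp|^k+L)|w|^2e^{-(k+2)s}$, which gives \eqref{sharp}.
\end{proof}

\section{Horospherical products}\label{products}

\subsection{Curvature}
Let $M_1,M_2\in\cC$ and let $\gamma_i$ be a line in $M_i$. We denote by $\beta_i,N_i,U_i$ the associated objects of Lemma \ref{busemann}.

\begin{defi}
The \emph{horospherical product} of $(M_1,\gamma_1)$ and $(M_2,\gamma_2)$ is the manifold
\[M_1\bowtie M_2=\{(x_1,x_2)\in M_1\times M_2;\ \beta_1(x_1)=\beta_2(x_2)\}\]
with the metric $g_1+g_2-dt^2$, where $t$ is the common value of $\beta_1$ and $\beta_2$.
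\end{defi}

A tangent vector is a pair $X=(X^1,X^2)$ with
\[X^i=x_0N_i+X_i,\qquad X_i\perp N_i,\qquad |X|^2=x_0^2+|X_1|^2+|X_2|^2.\]
For two tangent vectors $u,w$, we set
\[\omega_i=u^i\wedge w^i,\qquad z=u_1\otimes w_2-w_1\otimes u_2\in N_1^\perp\otimes N_2^\perp.\]
These are the components of $u\wedge w$ in an orthogonal decomposition of the exterior square, so that
\begin{equation}\label{pythagoras}
|u\wedge w|^2=|\omega_1|^2+|\omega_2|^2+|z|^2.
\end{equation}
Along a curve in $M_1\bowtie M_2$, a prime denotes the covariant derivative along its projections to $M_1$ and $M_2$.

\begin{lemm}\label{curvature}
Along a curve with velocity $v$, a vector field $X$ is parallel if and only if
\begin{equation}\label{parallel}
(X^1)'=U_2(v_2,X_2)N_1,\qquad (X^2)'=U_1(v_1,X_1)N_2.
\end{equation}
The curvature tensor of $M_1\bowtie M_2$ is given by
\begin{equation}\label{gauss}
R(u,w,u,w)=R_1(\omega_1,\omega_1)+R_2(\omega_2,\omega_2)+(U_1\otimes U_2)(z,z).
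\end{equation}
Moreover, $M_1\bowtie M_2$ is a Hadamard manifold with sectional curvature in $[-b^2,-1]$.
\end{lemm}

\begin{proof}
The product is isometric to the submanifold $\beta_1-t=\beta_2-t=0$ of the Lorentzian product $M_1\times M_2\times(\R,-dt^2)$. Its normal bundle is spanned by the gradients $\nu_i=N_i+\partial_t$ of the two equations, and these satisfy $\langle\nu_i,\nu_i\rangle=0$ and $\langle\nu_1,\nu_2\rangle=-1$. The second fundamental form satisfies $\langle\mathrm{II},\nu_i\rangle=-U_i$, hence $\mathrm{II}=U_2\,\nu_1+U_1\,\nu_2$. This gives \eqref{parallel}, and \eqref{gauss} is the Gauss equation.

Since $1\leq U_1\otimes U_2\leq b^2$ on $N_1^\perp\otimes N_2^\perp$, the curvature bounds follow from \eqref{pythagoras} and \eqref{gauss}. The metric is within a factor $2$ of the one induced on a closed hypersurface of $M_1\times M_2$, so it is complete. Finally, the flows of $N_1$ and $N_2$ identify the product with $\R\times\beta_1^{-1}(0)\times\beta_2^{-1}(0)$, which is contractible.
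\end{proof}

From now on, an \emph{embedding} is a distance-preserving map. Between Hadamard manifolds of finite dimension, this is the same thing as a smooth totally geodesic isometric immersion.

\begin{lemm}\label{functor}
Let $f_i\colon M_i\to \overline M_i$ be embeddings between elements of $\cC$, and endow $\overline M_i$ with the line $f_i\circ\gamma_i$. Then $f_1\times f_2$ restricts to an embedding $M_1\bowtie M_2\to \overline M_1\bowtie \overline M_2$. The maps
\[j_1(x)=\big(x,\gamma_2(\beta_1(x))\big),\qquad j_2(y)=\big(\gamma_1(\beta_2(y)),y\big)\]
are embeddings of $M_1$ and $M_2$ in $M_1\bowtie M_2$. They satisfy $j_1\circ\gamma_1=j_2\circ\gamma_2$ and $(f_1\times f_2)\circ j_i=j_i\circ f_i$.
\end{lemm}

\begin{proof}
The Busemann function of $\overline M_i$ restricts to that of $M_i$. Both have unit gradient, so the gradients coincide along $M_i$, and the Hessians coincide on $TM_i$. Hence $f_1\times f_2$ is an isometric immersion, and it preserves the geodesic equation, which is \eqref{parallel} with $X=v$. The map $j_1$ is the special case $M_1=M_1\bowtie\R\to M_1\bowtie M_2$, and similarly for $j_2$. The two identities are clear.
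\end{proof}

\subsection{Derivatives of the curvature}
The following proposition is the main estimate of the paper.

\begin{prop}\label{stable}
For any sequence $(c_k)$, one can choose $C_k\geq c_k$ in such a way that any horospherical product of two elements of $\cC(C_1,C_2,\dots)$ belongs to $\cC(C_1,C_2,\dots)$.
\end{prop}

\begin{proof}
Fix $k\geq1$. We prove that \eqref{class} passes to products as soon as $C_k$ is larger than some constant $L$. The $C_k$ can then be chosen one after the other.

Take a geodesic of $M_1\bowtie M_2$ with unit velocity $v$, and two orthonormal parallel fields $u,w$ along it. We have to bound the $k$-th derivative of \eqref{gauss} at time $0$. All the estimates below are taken at time $0$, and we set
\[\eta^2=|v_2|^2|\omega_1|^2+|v_1|^2|\omega_2|^2+|z|^2.\]
Each estimate stated for the index $1$ also holds with $1$ and $2$ exchanged.

\emph{The velocity.} Let $a_i=U_iv_i=N_i'$. For a parallel field $X$, Equation \eqref{parallel} gives
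\begin{equation}\label{components}
x_0'=\langle a_1,X_1\rangle+\langle a_2,X_2\rangle,\qquad X_i'=-\langle a_i,X_i\rangle N_i-x_0a_i.
\end{equation}
Apply this to $X=v$ and recall that $\|\nabla^jU_i\|\leq L$ for $j\leq k-1$. By induction on the order, the derivatives of $v_0,v_i,v^i,N_i$ up to order $k$ are bounded by $L$, and so are those of $U_i$ up to order $k-1$. The equation for $v_1$ reads $v_1'=Bv_1$ with $B=-\langle a_1,\cdot\rangle N_1-v_0U_1$, and $(v^1)'=U_2(v_2,v_2)N_1$. Therefore
\begin{equation}\label{velocity}
|v_1^{(j)}|\leq L|v_1|\ \ (j\leq k),\qquad |a_1^{(j)}|\leq L|v_1|\ \ (j\leq k-1),\qquad |(v^1)^{(j)}|\leq L|v_2|^2\ \ (1\leq j\leq k).
\end{equation}

\emph{The plane.} Let $A_i=\langle a_i,\cdot\rangle N_i$, let $z(a_i)$ be the contraction of $a_i$ with the $i$-th factor of $z$, and let $\iota_{N_i}\omega_i=u_0w_i-w_0u_i$ be the contraction of $N_i$ with $\omega_i$. Equations \eqref{parallel} and \eqref{components} give
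\begin{align*}
\omega_1'&=-N_1\wedge z(a_2),\qquad \omega_2'=N_2\wedge z(a_1),\\
z'&=-(A_1\otimes1+1\otimes A_2)z-a_1\otimes\iota_{N_2}\omega_2+\iota_{N_1}\omega_1\otimes a_2.
\end{align*}
We measure $2$-tensors with the trace norm $|\cdot|_{\rm tr}$. The operations above are bounded for this norm independently of the dimension, and so is the evaluation of a bounded $4$-linear form on a pair of $2$-tensors. Since $\omega_1,\omega_2,z$ have rank at most $2$, their trace norms are at most twice their Euclidean norms. We claim that
\begin{equation}\label{plane}
|z^{(j)}|_{\rm tr}\leq L\eta\ \ (0\leq j\leq k),\qquad |\omega_1^{(j)}|_{\rm tr}\leq L|v_2|\eta\ \ (1\leq j\leq k).
\end{equation}
This follows from Leibniz's rule and \eqref{velocity} by induction on $j$. Indeed, each term of $\omega_1^{(j)}$ contains $z$ and $a_2$, possibly differentiated. In $z^{(j)}$, the only terms not covered by the induction hypothesis contain an undifferentiated $\omega_1$ or $\omega_2$. They are bounded by $L|v_2||\omega_1|$ or $L|v_1||\omega_2|$, hence by $L\eta$.

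\emph{The curvature.} Expand the $k$-th derivative of $R_1(\omega_1,\omega_1)$. One term is $(\nabla^k_{v^1}R_1)(\omega_1,\omega_1)$. Any other term involves some $\nabla^jR_1$ with $j\leq k-1$, and contains a derivative of $\omega_1$ or of $v^1$. In the first case it is bounded by $L|v_2|\eta(|\omega_1|+\eta)$, thanks to \eqref{plane}. If $\omega_1$ is not differentiated, it is bounded by $L|v_2|^2|\omega_1|^2$, thanks to \eqref{velocity}. Since $|v^1|^k\leq|v^1|\leq1-|v_2|^2/2$, we get
\begin{equation}\label{first}
\big|R_1(\omega_1,\omega_1)^{(k)}\big|\leq C_k\Big(1-\frac{|v_2|^2}{2}\Big)|\omega_1|^2+L\eta^2.
\end{equation}
In the same way, the $k$-th derivative of $(U_1\otimes U_2)(z,z)$ differs by at most $L\eta^2$ from
\[\big(\nabla^k_{v^1}U_1\otimes U_2+U_1\otimes\nabla^k_{v^2}U_2\big)(z,z).\]
As $z\in N_1^\perp\otimes N_2^\perp$, Inequality \eqref{sharp} bounds this expression by
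\begin{equation}\label{second}
\Big(bC_k\frac{|v_1|^k+|v_2|^k}{k+2}+L\Big)|z|^2\leq\theta C_k|z|^2+L\eta^2,\qquad\text{where }\theta=\frac{\sqrt2\,b}{3}<1.
\end{equation}
Let $\delta=\min(1/2,1-\theta)$. Adding \eqref{first}, its analog for $M_2$ and \eqref{second}, and using \eqref{pythagoras}, we obtain
\[|(\nabla_v^kR)(u,w,u,w)|\leq C_k-(\delta C_k-L)\eta^2.\]
It suffices to take $C_k\geq L/\delta$.
\end{proof}

\section{Construction of a two-point homogeneous manifold}

Let $M_0$ be as in Theorem \ref{embedding}. Thanks to Proposition \ref{stable}, we fix a class $\cC$ which contains $M_0$ and is stable under horospherical products.

\subsection{Increasing unions}

\begin{defi}
A \emph{piece} of a metric space is a subset isometric to an element of $\cC$. A \emph{$\cC$-space} is a metric space which is the union of an increasing sequence of pieces.
\end{defi}

\begin{lemm}\label{baire}
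If $X$ is the union of an increasing sequence of pieces $P_n$, then any piece $P$ of $X$ is contained in some $P_n$.
\end{lemm}

\begin{proof}
By Baire's theorem, one of the closed sets $P\cap P_n$ has nonempty interior in $P$. So any $y\in P$ lies on a line of $P$ through two distinct points $x,x'\in P_n$. These three points are aligned in some Hadamard manifold $P_m$ with $m\geq n$, in which $P_n$ is complete and totally geodesic. Hence $y\in P_n$.
\end{proof}

It follows that an embedding between $\cC$-spaces maps each term of an exhaustion into a term of any exhaustion. By a diagonal argument, the union of an increasing sequence of $\cC$-spaces is a $\cC$-space, and each of its pieces lies in a term of the sequence.

Let $X_1,X_2$ be $\cC$-spaces with lines $\gamma_1,\gamma_2$. The subset $\{\beta_1=\beta_2\}$ of $X_1\times X_2$ is the union of the products $P_1\bowtie P_2$, where $P_i$ is a piece of $X_i$ which contains $\gamma_i$. By Lemmas \ref{functor} and \ref{baire}, their distances are compatible. Since $\cC$ is stable, we obtain a $\cC$-space $X_1\bowtie X_2$, and Lemma \ref{functor} holds for $\cC$-spaces.

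\subsection{Ordered trees}
An \emph{ordered tree of spaces} is a countable tree $T$ with the following data: a total order on the set of edges, a $\cC$-space $X_s$ for each vertex $s$, and a line $\gamma_{e,s}$ in $X_s$ for each edge $e$ with endpoint $s$. An \emph{automorphism} is an order-preserving automorphism $h$ of $T$ together with surjective isometries $X_s\to X_{hs}$ which send $\gamma_{e,s}$ to $\gamma_{he,hs}$.

\begin{lemm}\label{tree}
There are a $\cC$-space $X_T$ and embeddings $i_s\colon X_s\to X_T$ such that $i_s\circ\gamma_{e,s}=i_{s'}\circ\gamma_{e,s'}$ for each edge $e=\{s,s'\}$. The group of automorphisms acts on $X_T$ by isometries, and $h\circ i_s=i_{hs}\circ h$ for all $h$ and $s$.
\end{lemm}

\begin{proof}
For finite subtrees $S'\subset S$, we define a $\cC$-space $X_S\subset\prod_{s\in S}X_s$ and embeddings $i_{S',S}\colon X_{S'}\to X_S$ such that
\begin{equation}\label{transitive}
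i_{S',S}\circ i_{S'',S'}=i_{S'',S}\qquad(S''\subset S'\subset S).
\end{equation}
We proceed by induction on the size of $S$. For a single vertex $s$, we take $X_s$ and the identity. Otherwise, let $e=\{s_1,s_2\}$ be the largest edge of $S$. Removing it leaves two subtrees $S_1\ni s_1$ and $S_2\ni s_2$. We set
\[X_S=X_{S_1}\bowtie X_{S_2},\]
where $X_{S_m}$ is endowed with the line $i_{s_m,S_m}\circ\gamma_{e,s_m}$.

If $S'\subset S_m$, we set $i_{S',S}=j_m\circ i_{S',S_m}$. If not, $e$ is an edge of $S'$ and it is the largest one, so $X_{S'}=X_{S'_1}\bowtie X_{S'_2}$ with $S'_m=S'\cap S_m$. By \eqref{transitive} for $S_m$, the embedding $i_{S'_m,S_m}$ respects the chosen lines. So we can set $i_{S',S}=i_{S'_1,S_1}\times i_{S'_2,S_2}$ by Lemma \ref{functor}. Relation \eqref{transitive} for $S$ follows at once from the induction hypothesis if $S'\subset S_m$ or if $S''$ contains $e$. In the remaining case, $S''\subset S'_m$ and one uses in addition the last identity of Lemma \ref{functor}.

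Let $X_T$ be the direct limit of the $X_S$. It is a $\cC$-space since $T$ is countable. The two lines of an edge $\{s,s'\}$ already coincide in $X_s\bowtie X_{s'}$. No choice was made in the construction, so an automorphism $h$ induces isometries $X_S\to X_{hS}$ which commute with the embeddings. This gives the action on $X_T$.
\end{proof}

\begin{prop}\label{step}
Let $G$ be a countable free group acting by isometries on a $\cC$-space $X$, and let $\gamma_0,\gamma_1,\dots$ be lines in $X$. Then there are a $\cC$-space $X'\supset X$ and a countable free group $G'\supset G$ acting by isometries on $X'$, such that the action extends that of $G$ on $X$ and all the $\gamma_m$ lie in the $G'$-orbit of $\gamma_0$.
\end{prop}

\begin{proof}
Let $G'$ be the free product of $G$ and of the free group on letters $t_1,t_2,\dots$. Consider the graph $T$ with set of vertices $G'/G$ and with an edge $(h,m)$ between $hG$ and $ht_mG$ for each $h\in G'$ and $m\geq1$. It is a tree, namely the Bass--Serre tree of an HNN extension over trivial subgroups \cite[I.5]{Serre}. Being free, $G'$ has a left-invariant total order. The lexicographic order on the edges $(h,m)$ is then $G'$-invariant.

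Let $[h,x]$ be the class of $(h,x)\in G'\times X$ for the relation $(hk,x)\sim(h,kx)$, $k\in G$. To the vertex $hG$ we attach the copy $\{[h,x];\ x\in X\}$ of $X$. To the edge $(h,m)$ we attach the line $[h,\gamma_m]$ at $hG$ and the line $[ht_m,\gamma_0]$ at $ht_mG$. The group $G'$ acts on this ordered tree of spaces by left multiplication. Let $X'=X_T$ and identify $x\in X$ with $[1,x]$. The action of $G$ on $X$ is the given one, and in $X'$ we have $t_m\gamma_0=[t_m,\gamma_0]=[1,\gamma_m]=\gamma_m$.
\end{proof}

\begin{prop}\label{dense}
There are a $\cC$-space $X\supset M_0$ with pieces of arbitrarily large dimension, a countable group $G$ acting on $X$ by isometries and a line $\gamma_0$ in $M_0$ with the following property. Any unit tangent vector of a piece is a limit, in some larger piece, of initial velocities of lines in $G\gamma_0$.
\end{prop}

\begin{proof}
Start with $X^0=M_0$, the trivial group $G^0$ and any line $\gamma_0$. Given $(X^n,G^n)$, choose an exhaustion of $X^n$ by pieces, and countably many lines whose initial velocities include a dense subset of the unit tangent bundle of each of these pieces. Proposition \ref{step}, applied to $\gamma_0$ and these lines, gives $(X^{n+1},G^{n+1})$. Take $X=\bigcup X^n$ and $G=\bigcup G^n$. The last property holds because any piece of $X$ lies in some $X^n$. The pieces of $X^1$ already have unbounded dimension, since a product with $M_0$ increases the dimension by $\dim M_0-1$.
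\end{proof}

\subsection{Completion and ultrapower}
Fix a nonprincipal ultrafilter $\cU$ on the integers. The \emph{ultrapower} $\widehat\cH$ of a Hilbert space $\cH$ is the Hilbert space of bounded sequences $(x_n)$, modulo those such that $\lim_\cU|x_n|=0$. It contains $\cH$ as the space of constant sequences.

We say that a family of smooth maps or tensor fields defined on inner product spaces is \emph{uniformly smooth} if, for all $k\geq0$ and $r>0$, their $k$-th derivatives are uniformly bounded on the balls of radius $r$ around the origin. Such maps satisfy Taylor's inequalities
\[\|D^kF(x+h)-D^kF(x)-D^{k+1}F(x)h\|\leq c(k,r)|h|^2\qquad(|x|,|h|\leq r),\]
which are preserved under limits and ultralimits. This has two consequences.
\begin{enumerate}[(a)]
\item A compatible uniformly smooth family, defined on an increasing sequence of subspaces with dense union in $\cH$, extends to a smooth map (or tensor field) on $\cH$ with the same bounds.
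\item A uniformly smooth sequence $(F_n)$ on $\cH$ induces a smooth map (or tensor field) on $\widehat\cH$, whose derivatives are the ultralimits of those of the $F_n$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{embedding}]
Let $X,G,\gamma_0$ be given by Proposition \ref{dense}, and let $M_0=P_0\subset P_1\subset\cdots$ be an exhaustion of $X$ by pieces. Set $o=\gamma_0(0)$, $e=\gamma_0'(0)$ and $V_n=T_oP_n$. The exponential maps at $o$ identify $X$ with the inner product space $V=\bigcup V_n$. Its completion $\cH$ is separable of infinite dimension.

\emph{The manifold $M$.} By Lemma \ref{normal} and (a), the metrics of the $P_n$ extend to a smooth metric $g$ on $\cH$, whose derivatives are bounded on bounded sets, and such that
\begin{equation}\label{radial}
g_x(u,u)\geq|u|^2,\qquad g_{sx}(x,x)=|x|^2.
\end{equation}
Let $M=(\cH,g)$. By \eqref{radial}, $M$ is complete, the straight lines through $0$ are geodesics and $d(0,x)=|x|$. The Christoffel symbol $\Gamma$ of $M$ is characterized by
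\begin{equation}\label{koszul}
2g_x(\Gamma_x(u,w),y)=Dg_x(u;w,y)+Dg_x(w;u,y)-Dg_x(y;u,w)\qquad(y\in\cH),
\end{equation}
so its derivatives are bounded on bounded sets too. Let $x,u,w\in V_n$. Since $P_n$ is totally geodesic in $P_m$ for $m\geq n$, the Christoffel symbol of $P_n$ satisfies \eqref{koszul} for all $y\in V$, and thus for all $y\in\cH$. So each $P_n$ is totally geodesic in $M$. By density, the sectional curvature of $M$ lies in $[-b^2,-1]$.

\emph{The isometries.} An element $\varphi\in G$ embeds each $P_n$ in some $P_m$. So it is smooth on $V_n$ and satisfies
\begin{gather*}
|\varphi(x)|\leq|\varphi(0)|+|x|,\qquad |D\varphi_xu|^2\leq g_x(u,u),\\
D^2\varphi_x(u,w)=D\varphi_x\Gamma_x(u,w)-\Gamma_{\varphi(x)}(D\varphi_xu,D\varphi_xw).
\end{gather*}
By differentiating the last equation, we see inductively that for any $r$, the elements of $G$ with $|\varphi(0)|\leq r$ form a uniformly smooth family. This family is stable under inversion, as $|\varphi^{-1}(0)|=d(o,\varphi(o))=|\varphi(0)|$. By (a), $G$ acts on $M$ by smooth isometries. The closure of the orbit of $(0,e)$ contains the unit tangent bundles of all the $P_n$, hence that of $M$. This proves (i).

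\emph{The manifold $\widehat M$.} By (b), the formula $\hat g_x(u,w)=\lim_\cU g_{x_n}(u_n,w_n)$ defines a smooth metric on $\widehat\cH$ which satisfies \eqref{radial}. So $\widehat M=(\widehat\cH,\hat g)$ is complete, the straight lines through $0$ are geodesics and $d(0,x)=|x|$. By \eqref{koszul}, its Christoffel symbol is the ultralimit of $\Gamma$. Thus $M$ is totally geodesic in $\widehat M$, and the curvature tensor of $\widehat M$ is the ultralimit of that of $M$. In particular, the sectional curvature lies in $[-b^2,-1]$.

The set $\widehat\cH$ has cardinality $2^{\aleph_0}$. If an orthonormal family $(e_\sigma)$ of $\cH$ is indexed by the finite binary words, then the sequences $(e_{\alpha|n})_n$, where $\alpha$ is an infinite binary word, are orthonormal in $\widehat\cH$. So $\widehat M$ has dimension $2^{\aleph_0}$.

Let $(x,u)$ be a unit tangent vector of $\widehat M$. It is represented by a bounded sequence $(x_n,u_n)$ of unit tangent vectors of $M$. By (i), there are $\varphi_n\in G$ such that
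\[|\varphi_n(0)-x_n|+|D\varphi_n(0)e-u_n|\leq1/n.\]
The sequences $(\varphi_n)$ and $(\varphi_n^{-1})$ are uniformly smooth. By (b), they induce mutually inverse smooth isometries of $\widehat M$, and the first one sends $(0,e)$ to $(x,u)$. Hence the isometry group of $\widehat M$ is transitive on the unit tangent bundle.

Finally, let $x,y\in\widehat M$ be at distance $r>0$. A first isometry sends $(x,y)$ to a pair $(0,y')$, and $|y'|=r$. A second one fixes $0$ and sends the tangent vector $y'/r$ to $e$, hence the point $y'$ to $re$. So all pairs at distance $r$ are equivalent to $(0,re)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $1<b^2<\min(1+\varepsilon,9/2)$. Choose a smooth function $\kappa\colon\R_+\to[1,b^2]$ equal to $b^2$ near $0$ and to $1$ on $[1,\infty)$. Let $M_0$ be the plane with the metric $dr^2+f(r)^2d\vartheta^2$, where $f''=\kappa f$, $f(0)=0$ and $f'(0)=1$. Its curvature is $-\kappa(r)$, so $\nabla R$ is nonzero and has compact support. Theorem \ref{embedding} applies. Since $M_0$ is totally geodesic in $\widehat M$, the manifold $\widehat M$ is not locally symmetric and the set of its sectional curvatures is exactly $[-b^2,-1]$. So different values of $b$ give non-homothetic manifolds.
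\end{proof}

\begin{proof}[Proof of Corollary \ref{osserman}]
Take the manifold $M$ associated to the previous surface. It is not locally symmetric. In an orthonormal trivialization of $TM$, the Jacobi operator is a self-adjoint operator which depends continuously on the unit vector, for the operator norm. So its spectrum varies continuously for the Hausdorff distance. The spectrum is constant on a dense orbit, hence everywhere.
\end{proof}

\begin{rema}
Formula \eqref{gauss} says that the curvature operator of $M_1\bowtie M_2$ is block diagonal, and that the new block $-U_1\otimes U_2$ is negative. Hence, if $M_0$ has nonpositive curvature operator, so do $M$ and $\widehat M$. This is the case for the examples of Theorem \ref{main} and Corollary \ref{osserman}.
\end{rema}

\section{Rigidity in small dimension}

We use the following result of Szab\'o \cite{Szabo} (see also the introduction of \cite{GS}). In a Riemannian manifold of finite dimension, if the eigenvalues of the symmetric operator $S_v=(\nabla_vR)(\cdot,v)v$ are constant on each unit tangent sphere, then $\nabla R=0$.

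\begin{proof}[Proof of Theorem \ref{small}]
By considering pairs of close points, we see that the isometry group of $M$ is transitive on unit tangent vectors. So the self-adjoint operators $S_v$, for $|v|=1$, are all orthogonally equivalent, and so are the Jacobi operators $R_v=R(\cdot,v)v$. Eigenvectors for distinct eigenvalues are orthogonal. Hence all the eigenvalues of all these operators lie in a fixed set $E\subset\R$ of cardinality less than $2^{\aleph_0}$. This set contains no interval.

Let $P$ be a totally geodesic submanifold of finite dimension, which we may assume to be at least $2$. If $v$ is tangent to $P$, then $S_v$ and $R_v$ preserve the tangent space of $P$ and restrict to the corresponding operators of $P$. The ordered eigenvalues of these restrictions are continuous functions from the connected unit tangent bundle of $P$ to $E$. Thus they are constant, and $P$ is locally symmetric by Szab\'o's theorem.

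Assume that $P$ has rank at least $2$ and let $\mathfrak a$ be the tangent space of a maximal flat. The Jacobi operators $R_v$ of $P$, for $v\in\mathfrak a$, are simultaneously diagonalizable with eigenvalues of the form $\pm\alpha(v)^2$, where $\alpha$ is linear. Each $\alpha^2$ is constant on the unit sphere of $\mathfrak a$, since its values lie in $E$ up to sign. This forces $\alpha=0$. So one Jacobi operator of $P$ at a unit vector vanishes, hence all of them do, and $P$ is flat.
\end{proof}

For the last proof we use B. Duchesne's classification \cite[Corollary 1.10]{Duchesne}. Consider a separable Riemannian symmetric space of finite rank, with nonpositive curvature operator and no Euclidean local de Rham factor. Then it is a finite product of irreducible symmetric spaces of finite dimension and of spaces homothetic to $X_p(\mathbb K)$. Here $X_p(\mathbb K)$ is the noncompact Grassmannian of signature $(p,\infty)$ over the real, complex or quaternionic numbers. It has rank $p$, and $X_1(\mathbb K)$ is the hyperbolic space.

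\begin{proof}[Proof of Corollary \ref{classification}]
Let $(P_n)$ be the given sequence of submanifolds and let $o$ be a point of the first one. The map $\exp_o$ is a diffeomorphism \cite[Theorem IX.3.8]{Lang}. So the union of the $T_oP_n$ is dense in $T_oM$, and the union of the $TP_n$ is dense in $TM$. Each $P_n$ is a Hadamard manifold, and it is symmetric by Theorem \ref{small}. The diffeomorphism $\exp_o\circ(-\mathrm{Id})\circ\exp_o^{-1}$ restricts to an isometry of each $P_n$, so it is an isometry of $M$. Since $M$ is homogeneous, it is symmetric.

The curvature operator of each $P_n$ is nonpositive, that is $\sum_{i,j}R(u_i,w_i,u_j,w_j)\geq0$ for all finite families of vectors in $T_oP_n$. By density, the same holds for $M$. Since the sectional curvature is at most $-1$, the space $M$ has rank one and is not a nontrivial product. As it has infinite dimension, it is homothetic to some $X_1(\mathbb K)$.
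\end{proof}

\end{document}
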